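# Evaluating a Real Function from Its Graph

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that a real-valued function on $[0,1]^k$ with a polynomial modulus of continuity is poly-time computable whenever its graph is. This makes the graph–function equivalence of [Brv05] efficient, and answers a question left open there. For $L$-Lipschitz functions with values in $\mathbb{R}^\ell$, we show that the randomized cost of reading a value from the graph is $L^{(\ell-1)\min(k,\ell)/\ell}$, up to logarithmic factors. We also give a poly-time form of the equivalence between the BSS and bit models in one variable.

## 1 Introduction

Our goal is to determine when a function that is easy to draw is also easy to evaluate.

Braverman [Brv05] connects the algebraic approach to real computation [BCSS98] with the bit approach [Ko91, Wei00] through two equivalences. First, a bounded set is bit-computable exactly when it is computable by a BSS machine with computable constants, a permitted error and a computable time bound. Second, a continuous function is computable exactly when its graph is. Together they justify defining the computability of a function through its graph.

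Neither equivalence comes with a polynomial bound on the overhead. For a function $f:[0,1]^k\to[0,1]^\ell$ with a polynomial modulus of continuity, [Brv05, Theorem 17] compares three properties:

(a) the graph $\Gamma_f$ is a poly-time computable set;

(b) $f$ is a poly-time computable function;

(c) $\Gamma_f$ is a weakly poly-time computable set.

Each of (a) and (b) implies (c), and (b) $\Rightarrow$ (a) would give $P=NP$. An example with $k=1$, $\ell=2$ shows that (a) $\Rightarrow$ (b) would make factoring easy. Whether such an example exists for $k=\ell=1$ is left open. (Section 5.6 of [Brv05] writes (a) $\Rightarrow$ (b) in passing when recalling this theorem, but that implication is not proved there.)

Our main result is that no such example exists: **for $\ell=1$ and every $k$, (a) implies (b) unconditionally.** The same algorithm works for every $\ell$, and we prove lower bounds that show what larger $\ell$ costs. Write the modulus as $n+\Delta(n)$.

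- The number of pixels needed to evaluate $f$ is $2^{(\ell-1)\Delta}$ up to polynomial factors and a constant shift in $n$. This exponent is optimal whenever $k\ge\ell$.
- For $L$-Lipschitz functions, the optimal randomized exponent of $L$ is $(\ell-1)\min(k,\ell)/\ell$, for all $k$ and $\ell$.
- For $\ell\ge2$, (a) $\Rightarrow$ (b) holds for Lipschitz functions. Unless $P=UP\cap coUP$, it fails for a function that is Hölder of every exponent below $1$.
- Unless $P=UP\cap coUP$, (c) $\Rightarrow$ (b) fails already for $k=\ell=1$.

We also sharpen the first equivalence. For sets on the line, polynomial time in Koiran's version of the BSS model [Koi97] coincides with weak polynomial time in the bit model.

Several ingredients come from earlier work. Hiding a ramp behind a densely oscillating "wall" is the idea of Braverman's example, and our lower bounds are a quantitative form of it. Ko [Ko91] found a similar split between one and two dimensions for inverse functions; there the easy case rests on monotonicity, which we do not have. Inversion and related operators on closed sets are studied in [Ros17]. Searching along separators goes back at least to [LTT89], and randomly shifted grids are familiar from [Aro98]. We know of no earlier answer to the question above.

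Section 2 fixes the model. Section 3 contains the algorithms and section 4 the lower bounds. Section 5 treats the BSS model, and uses only a piece of notation from section 4.

## 2 The Bit Model

### 2.1 Sets

Throughout, $|\cdot|$ is the maximum norm, $B(x,r)$ is the closed ball, and $D=[0,1]^k$. The dimensions $k,\ell$ are fixed, and implied constants may depend on them. An *$m$-cube* is a closed cube of side $2^{-m}$ whose vertices have coordinates in $2^{-m}\mathbb{Z}$.

**Definition 1** *A* pixel oracle *for a compact set $C$, with slack $c\ge1$, is a function that on each $m$-cube $R$ answers $1$ if $R\cap C\ne\emptyset$, and $0$ if $d(R,C)>c\cdot2^{-m}$. Otherwise it may give either answer. The set is* poly-time computable *if it has a pixel oracle computable in time polynomial in $m$.*

The slack is $1$ unless stated otherwise. Its value affects query counts only by a constant factor: cut $R$ into boundedly many subcubes and take the OR of the answers. Covering by boundedly many smaller pixels also shows that square pixels are equivalent to the round ones of [Brv05].

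A real input is given by an oracle that supplies dyadic approximations. A subset $C$ of the unit cube is *weakly* poly-time computable [CK95, Brv05] if a machine, given $n$ and an oracle for a point $x$ of the cube, runs in time polynomial in $n$, accepts if $x\in C$, and rejects if $d(x,C)>2^{-n}$.

### 2.2 Functions

To *evaluate* $f:D\to[0,1]^\ell$ at $x$ with precision $2^{-n}$ is to output a dyadic $y$ with $|y-f(x)|\le2^{-n}$. The function is poly-time computable if this can be done in time polynomial in $n$.

**Definition 2** *Let $\Delta:\mathbb{N}\to\mathbb{N}$ be nondecreasing. We say that $f$ has* modulus $\mu(n)=n+\Delta(n)$ *if, for every $n$, $|x-x'|\le2^{-\mu(n)}$ implies $|f(x)-f(x')|\le2^{-n}$.*

Any polynomial modulus can be enlarged to one of this form. For a Lipschitz function with constant $L=2^\Delta$, we can take $\Delta$ constant.

## 3 From the Graph to the Function

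### 3.1 The Main Theorem

**Theorem 3** *Let $f:D\to[0,1]^\ell$ have modulus $\mu(n)=n+\Delta(n)$. Given $n\ge1$, the modulus, an oracle for $x$ and any pixel oracle for $\Gamma_f$, a deterministic algorithm evaluates $f(x)$ with precision $2^{-n}$ using*

$$O\big(n\,(1+\Delta(n+3))\big)\ \text{ queries if }\ell=1,\qquad O\big(n\,2^{(\ell-1)\Delta(n+3)}\big)\ \text{ queries if }\ell\ge2 .$$

*It queries only $m$-cubes with $m\le\mu(n+3)+1$. Its running time is polynomial in $\mu(n+3)$ and the number of queries.*

**Corollary 4** *A continuous $f:[0,1]^k\to[0,1]$ with a poly-time computable graph is poly-time computable if and only if it has a polynomial modulus of continuity.*

The "only if" part holds for every poly-time function [Ko91], and the "if" part is the case $\ell=1$ of the theorem.

The obvious algorithm zooms in on the column of pixels above $x$. This fails because the column may contain exponentially many black pixels, nearly all of which turn white at the next resolution.

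Instead, we let the point move away from $x$. We draw a coarse grid in the target space, which we call a *fence*, and allow only moves during which the value of $f$ provably stays in its cell. We steer towards a place where the graph touches the fence. There the value can be found by inspecting the fence alone, and it is close to $f(x)$. The fence has dimension $\ell-1$, so for a real-valued function it consists of boundedly many points.

### 3.2 One Stage of the Algorithm

Fix a dyadic $x\in D$ and $j\ge0$. Put $\eta=2^{-j}$ and $M=\mu(j)+1$. Suppose that we have a family $\mathcal F$ of at most $18^\ell$ $j$-cubes in $\mathbb{R}^\ell$, one of which contains $f(x)$. Call that cube $\Omega$; the algorithm does not know which one it is.

Write $\Omega'[r]$ for the closed $r$-neighborhood of a cube $\Omega'$. The stage uses radii $0=r_j\le r_{j+1}\le\dots\le r_M\le\eta$, and the fence at level $m$ is

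$$\Sigma_m=\bigcup_{\Omega'\in\mathcal F}\partial\big(\Omega'[r_m]\big).$$

The radius $r_m$ may be chosen when level $m$ is reached. For theorem 3 all the radii will be $0$.

The *window* $W_m(p)$ is the set of $m$-cubes in $D$ that meet $B(p,4\cdot2^{-m})$. It has at most $10^k$ members, and their union is a box. A *scan* of the window labels each $Q\in W_m(p)$ *clear* or *marked*, subject to two conditions:

1. If $Q$ is clear, then $f(Q)\cap\Sigma_m=\emptyset$.
2. If $Q$ is marked, the scan supplies an $m$-cube $P_Q\subset\mathbb{R}^\ell$ such that the oracle answered $1$ on $Q\times P_Q$.

**Lemma 5** *Using $O(1)$ queries and at most one scan at each level $m=j+1,\dots,M$, we can find a dyadic $y$ with $|y-f(x)|\le4\eta$.*

**Proof:** At level $m$ we hold dyadic points $p_m\in D$ and $y_m\in\mathbb{R}^\ell$ such that

$$f(p_m)\in\Omega[r_m],\tag{1}$$

$$|z_m-p_m|\le2\cdot2^{-m}\ \text{ and }\ |f(z_m)-y_m|\le2\cdot2^{-m}\quad\text{for some }z_m\in D.\tag{2}$$

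We need not know $z_m$. By the definition of the oracle, (2) holds whenever the oracle answered $1$ on a product $Q\times P$ of $m$-cubes, $p_m\in Q$, and $y_m$ is the center of $P$.

**Start.** Let $p_j=x$, and take a $j$-cube $Q\subset D$ containing $x$. Query $Q\times\Omega'$ for every $\Omega'\in\mathcal F$. At least one answer is $1$. Let $y_j$ be the center of a corresponding $\Omega'$.

**Step from $m-1$ to $m$.** Scan $W_m(p_{m-1})$. List its cubes as $Q_1,Q_2,\dots$ so that $p_{m-1}\in Q_1$ and every later cube shares a vertex with an earlier one.

Suppose that a clear cube $Q$ contains a point mapped into $\Omega[r_m]$. The set $f(Q)$ is connected and misses the boundary of $\Omega[r_m]$, so $f(Q)\subset\Omega[r_m]$. Now $f(p_{m-1})\in\Omega[r_{m-1}]\subset\Omega[r_m]$. By induction along the list, every cube preceding the first marked one is mapped into $\Omega[r_m]$.

**Case 1:** Some cube is marked. Let $Q_i$ be the first. If $i=1$, put $p_m=p_{m-1}$. Otherwise let $p_m$ be a vertex that $Q_i$ shares with an earlier cube. Let $y_m$ be the center of $P_{Q_i}$. Then (1) and (2) hold.

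**Case 2:** All the cubes are clear. We stop and output $y_{m-1}$. By (2) the window covers $z_{m-1}$, so $f(z_{m-1})\in\Omega[r_m]$. Every point of $\Omega[r_m]$ is within $2\eta$ of $f(x)$. Hence $|y_{m-1}-f(x)|\le2\cdot2^{-(m-1)}+2\eta\le4\eta$.

**End.** If we complete level $M$, we output $y_M$. Since $|z_M-p_M|\le2^{-\mu(j)}$,

$$|y_M-f(x)|\le|y_M-f(z_M)|+|f(z_M)-f(p_M)|+|f(p_M)-f(x)|\le\eta+\eta+2\eta .\qquad∎$$

**Proof of theorem 3:** Replace $x$ by a dyadic point of $D$ within $2^{-\mu(n+1)}$ of it. This changes $f(x)$ by at most $2^{-n-1}$.

Run the stages $j=0,\dots,n+3$, starting with $\mathcal F=\{[0,1]^\ell\}$. If stage $j$ returns $y$, the next family consists of the $(j+1)$-cubes that meet $B(y,4\cdot2^{-j})$. There are at most $18^\ell$ of them, and one contains $f(x)$. The last stage has error at most $2^{-n-1}$, as required.

Take all the radii to be $0$. To scan a window at level $m$, query $Q\times P$ for each $Q$ in the window and each $m$-cube $P$ that meets $\Sigma_m$. Mark $Q$ if any of its answers is $1$. If $z\in Q$ and $f(z)\in\Sigma_m$, one of these products contains $(z,f(z))$, so this is a valid scan.

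It takes $O(2^{(\ell-1)(m-j)})$ queries. Summing over $1\le m-j\le\Delta(j)+1$, and then over $j$, gives the stated bounds. All the numbers involved have $O(\mu(n+3))$ bits. ∎

### 3.3 A Random Fence

When $k<\ell$, the image of a window is thin, and most of a randomly placed fence misses it. The window depends on the earlier fences, so we choose a new fence at every level. The growing radii in lemma 5 permit this. From now on let

$$\gamma=\frac{(\ell-1)\min(k,\ell)}{\ell}.$$

**Theorem 6** *Let $L=2^\Delta\ge2$. An $L$-Lipschitz $f:D\to[0,1]^\ell$ can be evaluated with precision $2^{-n}$ by a randomized algorithm that never errs and makes $O(n\,L^{\gamma}\log^2L)$ pixel queries in expectation.*

**Proof:** If $\ell\le k$, then $\gamma=\ell-1$ and theorem 3 applies. Assume $k<\ell$. We change only the radii and the scans.

A stage has at most $T=\Delta+1=M-j$ steps. Let $T'$ be the least power of two with $T'\ge T$, and put $h=2^{-M}/T'$. At level $m$, after $p=p_{m-1}$ is fixed, choose $r_m-r_{m-1}$ uniformly from $\{0,h,\dots,(2^T-1)h\}$. Each increment is less than $\eta/T'$, so $r_M\le\eta$.

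**The scan.** We build lists $\mathcal L_j,\dots,\mathcal L_m$. A product $Q\times P$ of $i$-cubes is *eligible* if $Q\in W_i(p)$ and $P$ meets $\Sigma_m$. At level $i=j$, query all the $O(1)$ eligible products. At level $i>j$, query the eligible products that are contained in a member of $\mathcal L_{i-1}$. Let $\mathcal L_i$ consist of the queried products with answer $1$. Finally, mark $Q$ if some $Q\times P$ belongs to $\mathcal L_m$.

Suppose that $z\in Q\in W_m(p)$ and $f(z)\in\Sigma_m$. Choose an $m$-cube $P$ containing $f(z)$. Then $Q\times P$ and its dyadic ancestors at levels $j,\dots,m$ are all eligible and all meet $\Gamma_f$. So they are all listed, and $Q$ is marked. Thus the scan is valid for every choice of radii.

**The cost.** The scan makes $O(1+\sum_i|\mathcal L_i|)$ queries. Put $t=2^{i-j}$. Counting the $i$-cubes that meet the fence gives $|\mathcal L_i|=O(t^{\ell-1})$.

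For a second bound, condition on everything preceding the choice of $r_m$. If $Q\times P\in\mathcal L_i$, then $P$ is within $2^{-i}$ of the image of $B(p,6\cdot2^{-i})\cap D$. This ball is covered by $O(L^k)$ cubes of side $2^{-i}/L$, each with an image of diameter at most $2^{-i}$. So $P$ belongs to a collection of $O(L^k)$ cubes that does not depend on $r_m$.

For fixed $P$ and $\Omega'$, the radii $r$ for which $P$ meets $\partial(\Omega'[r])$ lie in an interval of length $2^{-i}$. Hence $P$ meets $\Sigma_m$ with probability

$$O\big((2^{-i}/h+1)\,2^{-T}\big)=O(T/t).$$

It follows that $\mathbb E|\mathcal L_i|=O(\min\{t^{\ell-1},\,TL^k/t\})$. These bounds decrease geometrically on both sides of $t=(TL^k)^{1/\ell}$. Their sum is therefore $O((TL^k)^{(\ell-1)/\ell})=O(TL^\gamma)$. There are $O(nT)$ scans in all. ∎

## 4 Lower Bounds

### 4.1 Walls and Ramps

Let $\ell\ge2$. Let $N\ge4$ and $1/w\ge4$ be powers of two. A *tile* is a Lipschitz map $G:[0,1]^k\to[0,1]^\ell$ that vanishes on the boundary of its domain and whose image comes within $1/N$ of every point of $[0,1]^\ell$.

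Given a tile and $\sigma\in\{0,\dots,N-1\}^{\ell-1}$, define $g_\sigma$ on $[-w,w]\times[0,1]^{k-1}$ as follows, writing $t$ for the first coordinate.

- **The wall**, $t\le0$. For $\rho=w,w/2,w/4,\dots$, cut the *layer* $-\rho\le t\le-\rho/2$ into cubes of side $\rho/2$. On each cube put a copy of $G$, with its domain rescaled and its values multiplied by $N\rho$. At $t=0$ the value is $0$.
- **The ramp**, $t\ge0$. Put $g_\sigma=t\cdot(N,\sigma)$.

The wall does not depend on $\sigma$. The function $g_\sigma$ takes values in $[0,Nw]^\ell$ and vanishes at $t=-w$. Its pieces fit together continuously, so its Lipschitz constant is at most $2N\,\mathrm{Lip}(G)$.

**Lemma 7** *Let $r=2^{-m}$.*

1. *Every point of the graph of the ramp with $t\le r$ is within $2r$ of the graph over the layer $\rho=\min(r,w)$.*
2. *Suppose that a cube of side $r$ contains a point of the graph of the ramp with $t>r$. Let $(a,b)\in\mathbb{R}\times\mathbb{R}^{\ell-1}$ be the last $\ell$ coordinates of its center. Then $a>0$ and $|Nb/a-\sigma|\le2$.*

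**Proof:** (1) Here $t\le\rho$, so the value lies in $[0,N\rho]^\ell$. Some cube of the layer lies entirely within $2\rho$ of the argument, and its image comes within $\rho$ of the value.

(2) We have $|a-Nt|\le r/2$ and $|b-t\sigma|\le r/2$. Hence $a\ge Nr/2$ and $|Nb-a\sigma|\le Nr$. ∎

### 4.2 The Number of Queries

**Theorem 8** *Let $\ell\ge2$ and $n\ge3$. Suppose that a randomized algorithm makes at most $q$ queries and evaluates $f$ with precision $2^{-n}$, with probability at least $2/3$, for every $f$ with modulus $\mu$ and every pixel oracle for $\Gamma_f$. Then $q=\Omega(2^{\gamma\Delta(n-2)})$. For the class of $L$-Lipschitz functions, $q=\Omega(L^\gamma)$.*

**Proof:** Put $\kappa=\min(k,\ell)$. In the first statement put $L=2^{\Delta(n-2)}$. Let $N$ be the largest power of two with $24N^{\ell/\kappa}\le L$. We may assume that such an $N\ge4$ exists, since otherwise $L$ is bounded and at least one query is needed.

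**The tile.** Let $K=\lceil N^{\ell/\kappa-1}\rceil$, and cut $[0,1]^k$ into $K^k\ge N^{\ell-\kappa}$ equal subcubes. Assign a different subcube to each $b\in\{0,\frac1N,\dots,\frac{N-1}N\}^{\ell-\kappa}$. On that subcube, in local coordinates $v\in[0,1]^k$, put

$$G=\chi(v)\cdot\big(\theta(v_1),\dots,\theta(v_\kappa),b\big),$$

where $\chi(v)=\min\{1,3\,d(v,\partial[0,1]^k)\}$ and $\theta(s)=\min\{1,\max\{0,3s-1\}\}$. On the unassigned subcubes put $G=0$.

The image of the subcube assigned to $b$ contains $[0,1]^\kappa\times\{b\}$, so $G$ is a tile. Its Lipschitz constant is at most $6K$. Thus that of $g_\sigma$ is at most $12NK\le L$.

**The functions.** Put $w=2^{3-n}/N$ and $t=x_1-1+w$. Let $f_\sigma=g_\sigma$ on the part of $D$ where $t\ge-w$, and $f_\sigma=0$ elsewhere. This function is $L$-Lipschitz with values in $[0,2^{3-n}]^\ell$. In the first statement it has modulus $\mu$: the bound on the values gives the condition at indices up to $n-3$, and the Lipschitz bound gives it at the others. At $x^*=(1,0,\dots,0)$ its value is $w\cdot(N,\sigma)$.

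**The oracles.** Let $\Gamma^-$ be the common graph over $t\le0$. On a cube $R$ of side $r$, the *default* answer is $1$ if $d(R,\Gamma^-)\le2r$, and $0$ otherwise. The oracle for $f_\sigma$ gives the default answer, except that it answers $1$ whenever $R$ meets the graph of the ramp.

This is a pixel oracle with slack $2$. At the cost of a constant factor in $q$, we may assume that the algorithm works with that slack. By lemma 7, on any given $R$ the answer differs from the default for at most $5^{\ell-1}$ vectors $\sigma$.

Fix the random bits, and run the algorithm at $x^*$ with the default answers, for at most $q$ queries. This is the true run for all but $5^{\ell-1}q$ vectors $\sigma$. Since $2^{-n}=Nw/8$, its output is correct for at most $N/4+1\le N/2$ values of $\sigma_1$. For a uniformly random $\sigma$, the success probability is therefore at most

$$\frac12+\frac{5^{\ell-1}q}{N^{\ell-1}} .$$

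Hence $q=\Omega(N^{\ell-1})=\Omega(L^\gamma)$. ∎

By Markov's inequality the bound also applies to the expected cost in theorem 6, so the exponent there is optimal. Theorems 3 and 8 also give a dichotomy. For a polynomially bounded modulus, *polynomially many queries suffice if and only if $\ell=1$ or $\Delta(n)=O(\log n)$.* When $k<\ell$, we have not determined the exact exponent for deterministic algorithms, or for non-Lipschitz moduli.

### 4.3 Running Time

For a binary string $u$ of length $|u|$ with numerical value $\bar u$, let

$$I_u=2^{-2|u|-1}\cdot\big[\,2^{|u|}+\bar u,\ 2^{|u|}+\bar u+1\,\big],$$

and let $x_u$ be its midpoint. These intervals cover $(0,1]$ and have disjoint interiors.

**Theorem 9** *Assume $P\ne UP\cap coUP$.*

1. *Some $f:[0,1]\to[0,1]^2$ that is Hölder of every exponent $\alpha<1$ satisfies (a) but not (b).*
2. *Some $1$-Lipschitz $f:[0,1]\to[0,1]$ satisfies (c) but not (b).*

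Dummy coordinates extend part 1 to all $k\ge1$, $\ell\ge2$. By theorem 3, the function in part 1 cannot be Lipschitz.

**Proof:** Take a language in $(UP\cap coUP)\setminus P$. Combining its two verifiers, we obtain a nondecreasing polynomial $p\ge2$ and a poly-time verifier with the following property. Each $u$ has exactly one witness $\sigma(u)\in\{0,\dots,N-1\}$, where $N=2^{p(|u|)}$, and the parity of $\sigma(u)$ tells whether $u$ is in the language.

**Part 1.** Put $w=N^{-|u|-2}$ and $A_u=Nw$. Use the tile

$$G(s)=(\lambda(2Ns),\lambda(s)),\qquad\lambda(s)=2\,d(s,\mathbb{Z}).$$

For $|x-x_u|\le2w$, let $f(x)=g_{\sigma(u)}(w-|x-x_u|)$. Call this piece the *gadget* of $u$. It lies over $I_u$, and $A_u$ is less than the length of $I_u$. Outside the gadgets let $f=0$. Since $f(x_u)=w\cdot(N,\sigma(u))$, property (b) would put the language in $P$.

Within a gadget,

$$|f(x)-f(x')|\le\min\{A_u,\,8N^2|x-x'|\}\le8N^{2-(1-\alpha)(|u|+1)}\,|x-x'|^\alpha .$$

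For fixed $\alpha<1$ the coefficient is bounded over all $u$. The gadgets are disjoint and vanish at their ends, so $f$ is $\alpha$-Hölder.

It remains to compute a pixel oracle. Let $R$ have side $r=2^{-m}$, and call $u$ *large* if $A_u>r$. For such a $u$, both $|u|$ and $\log_2N$ are less than $m$, and $I_u$ is longer than $r$. So only $O(1)$ large gadgets lie within $2r$ of the first projection of $R$, and we can list them in polynomial time. We answer $1$ if $R$ is within $2r$ of one of the following:

(i) a point $(x,0,0)$, where $x\in[0,1]$ is not interior to a large gadget;

(ii) a point $(x_u\pm w,0,0)$, where $u$ is large;

(iii) the graph over a layer with $N\rho>r$ in a large gadget.

All these points are within $r$ of $\Gamma_f$. Conversely, every point of $\Gamma_f$ off the ramps of the large gadgets is within $r$ of one of them.

Tests (i) and (ii) are immediate. For (iii), each gadget has $O(m)$ relevant layers. Parametrize a layer by $s=(i+v)/(4N)$, with $i\in\{0,\dots,4N-1\}$ and $v\in[0,1]$. Once we fix the parity of $i$ and whether $i<2N$, the point of the graph is an affine function of $(i,v)$. Being within $2r$ of $R$ is then a system of $O(1)$ linear inequalities. Eliminating $v$ leaves an interval, and we check whether it contains an integer of the right parity.

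Suppose that all these tests fail. By part 1 of lemma 7, $R$ can meet the ramp of a large gadget only where $t>r$. In that case part 2 leaves at most five candidates for $\sigma(u)$, and we run the verifier on each. If none is the witness, $R$ misses this ramp. Otherwise we know the ramp and test it directly. We answer $1$ if $R$ meets one of these ramps, and $0$ if not. This is a poly-time oracle with slack $3$.

**Part 2.** Let $e(x)$ be the distance from $x$ to the set consisting of $0$ and the endpoints of all the $I_u$. Put $f(0)=0$, and $f(x)=e(x)\sigma(u)/N$ on $I_u$. This function is $1$-Lipschitz. The value $f(x_u)$ reveals $\sigma(u)$, so (b) fails.

Given $(x,y)$ and $n$, put $\eta=2^{-n-3}$ and $\delta=\eta\,2^{-p(n)-3}$. Read $\delta$-approximations $x',y'\in[0,1]$, and compute $h=e(x')$.

If $h\le\eta$, accept exactly when $y'\le3\eta$. Points of the graph are accepted, and acceptance implies $|y-f(x)|\le4\eta$.

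If $h>\eta$, then $x'\in I_u$ with $|u|\le n$. Round $Ny'/h$ to the nearest integer $s$. Accept exactly when $s$ is the witness for $u$ and $|y'-hs/N|\le2\delta$. On the graph we have $|y'-f(x')|\le2\delta$, so $|Ny'/h-\sigma(u)|\le1/4$ and we accept. Conversely, acceptance implies $|y-f(x)|\le4\delta$. This proves (c). ∎

## 5 The BSS Model

### 5.1 The Model

We now ask when the simulations of BSS machines in [Brv05, Theorems 9 and 16] can be carried out in polynomial time. Our machines have rational constants and receive $x\in D$ and $n$. A machine computes a set $C$ if it accepts when $x\in C$ and rejects when $d(x,C)>2^{-n}$. It computes a function if its output is within $2^{-n}$ of the value.

Along a computation path, each register holds a formal quotient of integer polynomials in $x$. We say that a machine is *$T$-bounded* if, on every input, the number of steps, the degrees of these polynomials and the lengths of their coefficients are at most $T$. It runs in *Koiran polynomial time* if $T$ is polynomial in $n$. This is the restriction on multiplication introduced in [Koi97].

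We use two standard facts.

- Distinct roots of nonzero integer polynomials in one variable, with degrees and coefficient lengths at most $T$, are more than $2^{-cT^2}$ apart, for an absolute constant $c$. This is Mahler's bound [Mah64], applied to the squarefree part of a product of two such polynomials.
- For a fixed number of variables, the satisfiability over $\mathbb{R}$ of a Boolean combination of sign conditions on densely given integer polynomials is decidable in polynomial time [Ren92].

### 5.2 A Polynomial-Time Equivalence

**Theorem 10**

1. *A set $C\subset[0,1]$ is computable in Koiran polynomial time if and only if it is weakly poly-time computable.*
2. *A possibly discontinuous $f:[0,1]\to[0,1]^\ell$ that is computable in Koiran polynomial time is graph-computable in polynomial time, in the sense of [Brv05, Definition 18].*
3. *For each $k\ge2$, part 1 holds for all subsets of $[0,1]^k$ if and only if $P=NP$.*
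4. *If only the number of steps is required to be polynomial, then part 1 implies $P=NP$.*

Part 2 shows that, for machines of this kind, the two-variable gap of [Brv05, Section 5.7] has no one-variable counterpart.

**Proof:** Let $I$ be an interval with dyadic endpoints and length at most $2^{-cT^2}$. We claim that we can decide in polynomial time whether a $T$-bounded machine in one variable accepts some point of $I$.

Indeed, at most one point of $I$ is a root of a nonzero polynomial tested by the machine. All the tests have constant outcomes at that point and on each side of it. So the points of $I$ follow at most three paths. We explore the computation tree symbolically, using the second fact to discard the branches that no point of $I$ follows. This visits $O(T)$ nodes, and proves the claim.

**Part 1.** Given an oracle for $x$, find such an interval $I\subset[0,1]$ containing $x$, of length at most $2^{-n-1}$. Accept if the BSS machine with parameter $n+1$ accepts a point of $I$. If $x\in C$ we accept, and acceptance implies $d(x,C)\le2^{-n}$.

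Conversely, in any dimension a BSS machine can answer the oracle queries of a Turing machine by binary search. This uses only linear polynomials with short coefficients.

**Part 2.** We are given $m$, $n$, a dyadic $d$ and an oracle for $x$. In the Euclidean norm, we must output $1$ if $\|d-f(x)\|<2^{-n}$, and $0$ if $\|d-f(x')\|\ge2\cdot2^{-n}$ for all $x'$ within $2^{-m}$ of $x$.

Run the BSS machine with Euclidean error at most $2^{-n-2}$, and make it accept when the squared distance from its output to $d$ is less than $(\frac32\cdot2^{-n})^2$. This machine is $T$-bounded with $T$ polynomial in $n$ and the length of $d$. Apply the claim to a sufficiently short interval containing $x$, of length less than $2^{-m}$. The answer is $1$ in the first case. If the answer is $1$, then $\|d-f(x')\|<\frac74\cdot2^{-n}$ for some $x'$ in the interval.

**Parts 3 and 4.** In any fixed dimension, deciding whether a $T$-bounded machine accepts a point of a dyadic box is in $NP$: guess the path and use the second fact. So if $P=NP$, the proof of part 1 works for every $k$.

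For the lower bounds we adapt the example of [Brv05, Section 5.7]. Let $u$ encode a formula $\phi_u$ with at most $|u|$ variables, and identify assignments with integers $0\le\sigma<2^{|u|}$. Put

$$C_2=\{(0,0)\}\cup\big\{(x_u+t,\ \sigma t\,2^{-|u|}):\ 0<t<2^{-2|u|-2},\ \phi_u(\sigma)=1\big\},$$

$$C_1=\{0\}\cup\big\{x_u+\sigma\,2^{-2^{|u|+2}}:\ \phi_u(\sigma)=1\big\}.$$

A BSS machine computes either set as follows. If the first coordinate is at most $2^{-n-1}$, it accepts exactly when all the coordinates are. Otherwise it finds $u$, which has length at most $n+1$, and then $\sigma$, by binary search, and decides membership exactly. For $C_2$ this takes Koiran polynomial time. For $C_1$ it takes polynomially many steps, including $|u|+2$ squarings.

Suppose that one of the sets is weakly poly-time computable. Run its machine on $(x_u,0)$ or $x_u$ with $n=2|u|+3$, answering all oracle queries with the exact dyadic coordinates. If $\phi_u$ is unsatisfiable, the set is at distance at least $2^{-2|u|-2}$, and the machine rejects.

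Now let $\phi_u$ be satisfiable. The machine asks for only polynomially many bits. For all sufficiently long $u$, our answers are therefore also valid for a point of the set, so the machine accepts. Thus SAT is in $P$. For $k>2$, pad $C_2$ with zero coordinates. ∎

When only the steps are counted, asking whether a machine accepts a point of a box is an instance of the existential theory of the reals. The recent preprints [Mei26, OAI26] place that theory in the counting hierarchy. We do not use this bound, and the exact bit complexity of this case remains open.
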